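\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{dsfont}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand\mm{\mathfrak m}
\newcommand\pp{\mathfrak p}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newcommand\A{\mathbb A}
\newcommand\aks{{\mathbb A}_S}
\newcommand\OO{{\mathcal O}}
\newcommand\oas{{\mathcal O}_{\mathbb A,S}}
\newcommand\oat{{\mathcal O}_{\mathbb A,T}}
\newcommand\D{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\PP{\mathcal P}
\newcommand\chr{\mathds 1}
\newcommand\eps{\varepsilon}

\newcommand{\ab}{\operatorname{ab}}
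\newcommand\Fr{\operatorname{Fr}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title[Bost-Connes systems and Riemann-Roch]
{Bost-Connes systems for function fields and the Riemann-Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neshveyev and Rustad proved that the Bost-Connes system of an abelian extension $L$ of a global function field with constant field $\F_q$ has a unique KMS$_\beta$-state for $0<\beta\le1$, and that this state generates an ITPFI factor of type III$_{q^{-\beta n}}$, where $n$ is the degree of the constant field of $L$ over $\F_q$. We give a short proof of these results, including the full phase transition theorem and the description of the flow of weights. Uniqueness, type and flow all come from one ergodicity statement, which follows from an Euler product identity and the Riemann-Roch theorem. Ratio sets and the Chebotarev density theorem are not used.
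\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The system of Bost and Connes~\cite{BC} has many equilibrium states of type I at each inverse temperature $\beta>1$, and a single one, of type III$_1$, at each $\beta\in(0,1]$. Versions for function fields were introduced by Jacob~\cite{Ja} and Consani-Marcolli~\cite{CM}. Neshveyev and Rustad~\cite{NR} placed the groupoids of both in one family, indexed by an abelian extension $L$ of a global function field~$K$ and a finite set $S$ of primes. Their main results are a phase transition theorem for the resulting systems and, for $0<\beta\le1$, the computation of the type and the flow of weights \cite[Theorems~1.1, 2.1 and~2.6]{NR}. The purpose of this note is to prove these theorems in a simpler way.

In~\cite{NR} the critical region $0<\beta\le1$ is handled in several stages. Uniqueness is proved as in~\cite{N1,LLN}, by computing a projection onto invariant functions. For finite $L/K$ the type is found by pairing primes so as to produce elements of an asymptotic ratio set, a method originating with Blackadar~\cite{Bl} and used for number fields in~\cite{N2}. The pairs are supplied by the Chebotarev density theorem for primes of a given degree. Approximation results for ratio sets then lead to infinite extensions, and further arguments give type III$_0$ and the flow of weights. Lagarias and Neshveyev \cite[Section~4]{LN} gave a variant for $\beta=1$ and finite geometric extensions. It works with the asymptotic range of a cocycle and again pairs primes by the Chebotarev theorem.

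We count effective divisors instead of primes. For every $s>1$, a KMS$_\beta$-measure with $\beta\le1$ is locally an average of translates of another positive measure by effective divisors $D$, with weights proportional to $N(D)^{-s}$. By the Riemann-Roch theorem, the number of effective divisors in a ray class of large degree $k$ is exactly a constant times $q^k$. Hence the weights, viewed as measures on ray classes, become translation invariant as $s\downarrow1$. This proves an ergodicity theorem from which uniqueness and the flow of weights follow in a paragraph each, for finite and infinite extensions at once. The type is then read off from the flow.

\smallskip

In Section~\ref{smeasures} we recall the systems and prove the averaging formula. For $s=\beta>1$ it is the familiar low temperature decomposition of Laca~\cite{La}, see also \cite[Proposition~1.2]{LLN} and, for a general theory, \cite[Section~7]{ALN}. The point here is to use it with $s>1\ge\beta$. The closest precedent known to us is in the proof of \cite[Theorem~2.1]{LLN}, where a scalar Euler product at $\beta\le1$ is bounded by its values at exponents greater than~$1$. In probabilistic terms the formula is a relative of the coupling of zeta distributions by divisibility, used for instance in~\cite{ABL}.

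Section~\ref{sergodic} contains the ergodicity theorem. Its last step is the usual argument that asymptotically invariant averages force bounded harmonic functions to be constant. The link between harmonic functions and flows of weights is due to Connes and Woods~\cite{CW2}.

Section~\ref{sphase} treats the phase transition, and Section~\ref{stype} the type and the flow of weights. The idea of deriving uniqueness from ergodicity of one explicit measure is taken from~\cite{N1}. The arguments for $\beta>1$, for ground states and in the Appendix are standard~\cite{La,LLN} and are included for completeness.

\smallskip

No result of~\cite{NR} is used. As in that paper, we rely on the basic properties of the Artin map, on the Connes-Takesaki description of the flow of weights and, for the ITPFI property only, on theorems of Connes and Connes-Woods. These are stated where they are needed.

\bigskip

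%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The systems and their scaling measures}\label{smeasures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $K$ is a global function field and $\F_q$ is its constant field. For a prime $\pp$ we write $K_\pp$ for the completion and $\OO_\pp$ for its valuation ring, and we fix a uniformizer $\varpi_\pp$. For a finite set $S$ of primes put
$$
\aks=\sideset{}{'}\prod_{\pp\notin S}K_\pp\ \ \text{and}\ \ \oas=\prod_{\pp\notin S}\OO_\pp .
$$
Thus $\A=\A_\emptyset$ is the adele ring, and $\aks^*$ is the subgroup of ideles with coordinates $1$ on $S$. Let $\D_S$ be the group of divisors supported outside $S$, and $\D_S^+$ the semigroup of effective ones. For $D=\sum k_\pp\pp$ put $N(D)=q^{\deg D}$ and $\varpi_D=(\varpi_\pp^{k_\pp})_\pp\in\A^*$. The degree and the norm of an idele $a$ are those of the divisor $\sum\ord_\pp(a_\pp)\pp$. Recall that there are finitely many effective divisors of each degree, and that
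$$
\zeta_{K,S}(s)=\sum_{D\in\D_S^+}N(D)^{-s}
$$
is finite for $s>1$ and tends to infinity as $s\downarrow1$, see \cite[Chapter~5]{Ro}.

\smallskip

Fix $S$ and an abelian extension $L/K$, possibly infinite. Put $G=\Gal(L/K)$ and let $r_{L/K}\colon\A^*\to G$ be the Artin map. The group $\aks^*$ acts on $G\times\aks$ by
$$
a(g,x)=(g\,r_{L/K}(a)^{-1},ax).
$$
Dividing by $\oas^*$ we get spaces
$$
X=G\times_{\oas^*}\aks\ \supset\ Y=G\times_{\oas^*}\oas\ \supset\ Y^0=G\times_{\oas^*}\oas^*\cong G
$$
and an action of $\D_S=\aks^*/\oas^*$ on $X$. We write $D^{-1}$ for the transformation defined by $-D$. The system introduced in~\cite{NR} is
$$
A_{L,S}=\chr_Y(C_0(X)\rtimes\D_S)\chr_Y,\qquad \sigma_t(fu_D)=N(D)^{it}fu_D.
$$
Here and below, in an expression $fu_D$ the function $f$ is continuous and supported on the compact open set $Y\cap DY$. Such elements span a dense $*$-subalgebra of $A_{L,S}$. Among them are the isometries $v_D=u_D\chr_Y$, $D\in\D_S^+$. Let $\Phi\colon A_{L,S}\to C(Y)$ be the conditional expectation $\Phi(fu_D)=\delta_{D,0}f$.

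\smallskip

For $\beta>0$, call a Borel measure $\mu$ on $G\times\aks$ \emph{$\beta$-scaling} if
$$
\mu(G\times\oas)=1\ \ \text{and}\ \ \mu(aZ)=N(a)^{-\beta}\mu(Z)
$$
for all $a\in\aks^*$ and all Borel sets $Z$. Such a measure is Radon and invariant under the compact group $\oas^*$. Passing to the quotient therefore identifies $\beta$-scaling measures with the measures on~$X$ such that $\mu(Y)=1$ and $\mu(DZ)=N(D)^{-\beta}\mu(Z)$, and we use the same name and letter for both. By Proposition~\ref{pKMS}, the KMS$_\beta$-states are exactly the states $\mu\circ\Phi$ with $\mu$ a $\beta$-scaling measure.

We begin with the case $L=K$.

\begin{lemma}\label{lbase}
For every $\beta>0$ there is exactly one $\beta$-scaling measure $\nu_\beta$ on $\aks$.
\end{lemma}

\bp
On $K_\pp$ take the $\OO_\pp^*$-invariant measure that gives mass $(1-N(\pp)^{-\beta})N(\pp)^{-k\beta}$ to $\varpi_\pp^k\OO_\pp^*$ for $k\in\Z$, and no mass to $0$. It is a probability measure on $\OO_\pp$, and the restricted product of these measures is $\beta$-scaling.

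Any $\beta$-scaling measure is determined by its image on $\aks/\oas^*$. The sets $\varpi_D\oas/\oas^*$, $D\in\D_S$, form a countable cover of this space that is closed under finite intersections and generates the Borel $\sigma$-algebra. Their measures must be $N(D)^{-\beta}$, which proves uniqueness.
\ep

The next lemma is the averaging formula.

\begin{lemma}\label{leuler}
Let $\mu$ be a $\beta$-scaling measure, $T\supset S$ a finite set of primes, and $W=G\times B\times\oat$, where $B\subset\prod_{\pp\in T\setminus S}K_\pp$ is compact. For $s>1$ with $s\ge\beta$ define $w_s\colon W\to[0,1]$ by
$$
w_s=\prod_{\pp\notin T}\big(1-N(\pp)^{\beta-s}\chr_{\varpi_\pp W}\big).
$$
Then for every bounded Borel function $f$ on $W$ we have
\begin{equation}\label{eeuler}
\int_Wf\,d\mu=\sum_{D\in\D_T^+}N(D)^{-s}\int_Wf(\varpi_Dx)\,w_s(x)\,d\mu(x).
\end{equation}
In particular, $\zeta_{K,T}(s)\int_Ww_s\,d\mu=\mu(W)$.
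\end{lemma}

\bp
For $D\in\D_T^+$ we have $\varpi_DW\subset W$, so $V_Df=f(\varpi_D\,\cdot)$ defines a contraction on the space of bounded Borel functions on $W$ with the supremum norm. The scaling condition gives
$$
\int_WV_Df\,d\mu=N(D)^\beta\int_{\varpi_DW}f\,d\mu.
$$
If $D$ is a sum of distinct primes, then $\varpi_DW$ is the intersection of the corresponding sets $\varpi_\pp W$. Multiplying out, we obtain for every finite set $F$ of primes outside $T$
$$
\int_W\Big(\prod_{\pp\in F}\big(1-N(\pp)^{-s}V_\pp\big)\Big)f\,d\mu
=\int_Wf\prod_{\pp\in F}\big(1-N(\pp)^{\beta-s}\chr_{\varpi_\pp W}\big)\,d\mu.
$$
Let $F$ increase to the set of all primes outside $T$. Since $V_DV_{D'}=V_{D+D'}$ and $s>1$, Euler's product formula shows that the operators on the left converge in norm to the inverse of $R=\sum_{D\in\D_T^+}N(D)^{-s}V_D$. Since $s\ge\beta$, the products on the right take values in $[0,1]$ and decrease to~$w_s$. Hence $\int_WR^{-1}f\,d\mu=\int_Wfw_s\,d\mu$. Replacing $f$ by $Rf$ gives~\eqref{eeuler}.
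\ep

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ergodicity in the critical region}\label{sergodic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Fr$ be the automorphism $c\mapsto c^q$ of $\bar\F_q$, or of any of its subfields. We use the following facts from class field theory, see \cite[Chapters~VII and~VIII]{AT}. The Artin maps are continuous, trivial on $K^\times$ and compatible with restriction to subextensions. The automorphism $r_{K^{\ab}/K}(a)$ acts on $\bar\F_q$ as $\Fr^{\deg a}$. Every element of $\Gal(K^{\ab}/K)$ that acts on $\bar\F_q$ as an integral power of $\Fr$ lies in the image of $r_{K^{\ab}/K}$.

Denote by $\F_L$ the algebraic closure of $\F_q$ in $L$, and consider the homomorphism
$$
\rho_L=(\deg,r_{L/K})\colon\A^*\to\Gamma_L=\{(k,g)\in\Z\times G\mid g|_{\F_L}=\Fr^k\}.
$$
It is onto. Indeed, $L\cap\bar\F_qK=\F_LK$, so if $(k,g)\in\Gamma_L$, then $g$ extends to an automorphism of $K^{\ab}$ acting as $\Fr^k$ on $\bar\F_q$, and this extension comes from an idele of degree $k$. By weak approximation $K^\times\A_T^*$ is dense in $\A^*$ for every finite set $T$ of primes. Therefore
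\begin{equation}\label{edense}
\rho_L(\A_T^*)\ \text{is dense in}\ \Gamma_L.
\end{equation}
For a finite abelian extension $E/K$ this says that $\rho_E(\A_T^*)=\Gamma_E$, and in particular that $r_{E/K}(\A_T^*)=\Gal(E/K)$. For such $E$ put $J_E=\aks^*\cap\ker\rho_E$.

\begin{theorem}\label{tergodic}
Let $0<\beta\le1$ and let $E/K$ be a finite abelian extension. Then every $J_E$-invariant element of $L^\infty(\aks,\nu_\beta)$ is constant.
\end{theorem}

For a finite set $T$ of primes and $s>1$ define a probability measure $p_s$ on $\Gamma_E$ by
$$
p_s(\gamma)=\frac1{\zeta_{K,T}(s)}\sum_{D\in\D_T^+:\ \rho_E(\varpi_D)=\gamma}N(D)^{-s}.
$$

\begin{lemma}\label{lRR}
If $T$ contains a certain finite set depending only on $E$, then for every $\delta\in\Gamma_E$
$$
\sum_{\gamma\in\Gamma_E}|p_s(\gamma\delta^{-1})-p_s(\gamma)|\to0\ \ \text{as}\ \ s\downarrow1.
$$
\end{lemma}

\bp
The kernel of $\rho_E$ is open. So we may assume that $T\ne\emptyset$ and that this kernel contains $\prod_{\pp\in T}(1+\varpi_\pp^l\OO_\pp)\times\oat^*$ for some $l\ge1$. Put $\mm=l\sum_{\pp\in T}\pp$, and let $\PP\subset\D_T$ be the group of principal divisors $(x)$ with $x\equiv1\bmod\mm$. For such $x$ both $x$ and $x^{-1}\varpi_{(x)}$ lie in $\ker\rho_E$. Hence $D\mapsto\rho_E(\varpi_D)$ defines a homomorphism $\D_T/\PP\to\Gamma_E$, which is onto by~\eqref{edense}.

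We recall the classical count of effective divisors in a class $D+\PP$. They are the divisors $D+(x)$ with $x\equiv1\bmod\mm$ in the Riemann-Roch space $\LL(D)$. Different $x$ give different divisors, because $1$ is the only constant congruent to $1$ modulo $\mm$. Let $g_K$ be the genus of $K$ and assume $\deg D>2g_K-2+\deg\mm$. By the Riemann-Roch theorem,
$$
\dim\LL(D)=\deg D+1-g_K\ \ \text{and}\ \ \dim\LL(D-\mm)=\deg D-\deg\mm+1-g_K.
$$
The reduction map $\LL(D)\to\prod_{\pp\in T}\OO_\pp/\varpi_\pp^l\OO_\pp$ has kernel $\LL(D-\mm)$ and a target of dimension $\deg\mm$, so it is onto. Thus $D+\PP$ contains exactly $q^{\deg D-\deg\mm+1-g_K}$ effective divisors.

In particular, there are finitely many classes of any large degree, so the fibers of $\D_T/\PP\to\Gamma_E$ have a common finite cardinality. It follows that there are $c>0$ and $k_0$, independent of $s$, such that for $(k,g)\in\Gamma_E$
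$$
p_s(k,g)=\frac{c\,q^{(1-s)k}}{\zeta_{K,T}(s)}\ \ \text{if}\ \ k\ge k_0,\qquad p_s(k,g)=0\ \ \text{if}\ \ k<0.
$$
Let $d\in\Z$ be the first coordinate of $\delta$. Then $p_s(\gamma\delta^{-1})=q^{(s-1)d}p_s(\gamma)$ for all $\gamma$ outside a finite set independent of $s$. The sum in the lemma is therefore at most $|q^{(s-1)d}-1|+O(\zeta_{K,T}(s)^{-1})$, which tends to zero.
\ep

\bp[Proof of Theorem~\ref{tergodic}]
Let $f$ be $J_E$-invariant. We may assume that $f$ is real and, adding a constant, that $f\ge1$. For $\gamma\in\Gamma_E$ put $f_\gamma=f(a\,\cdot)$, where $a\in\aks^*$ satisfies $\rho_E(a)=\gamma$. As an element of $L^\infty(\aks,\nu_\beta)$, this does not depend on the choice of $a$.

Let $W\subset\aks$ be compact and open. Then $W=B\times\oat$ for a finite set $T\supset S$, which we take large enough for Lemma~\ref{lRR}. Since $\beta\le1$, Lemma~\ref{leuler} (with $L=K$) applies for \emph{every} $s>1$. Put
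$$
h_s(\gamma)=\zeta_{K,T}(s)\int_Wf_\gamma\,w_s\,d\nu_\beta.
$$
As $w_s\ge0$, the last assertion of that lemma gives $|h_s|\le\|f\|_\infty\nu_\beta(W)$. For $\delta\in\Gamma_E$, identity~\eqref{eeuler} applied to $f_\delta$ reads
$$
\int_Wf_\delta\,d\nu_\beta=\sum_{\gamma\in\Gamma_E}p_s(\gamma)h_s(\gamma\delta)=\sum_{\gamma\in\Gamma_E}p_s(\gamma\delta^{-1})h_s(\gamma).
$$
Subtracting the same identity for $f$, we get
$$
\Big|\int_W(f_\delta-f)\,d\nu_\beta\Big|\le\|f\|_\infty\,\nu_\beta(W)\sum_{\gamma\in\Gamma_E}|p_s(\gamma\delta^{-1})-p_s(\gamma)|.
$$
The left side does not depend on $s$, so it vanishes by Lemma~\ref{lRR}. Since $W$ was arbitrary, $f_\delta=f$. Thus $f$ is invariant under all of $\aks^*$, and $f\nu_\beta$ is a multiple of a $\beta$-scaling measure. By Lemma~\ref{lbase}, $f$ is constant.
\ep

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Phase transition}\label{sphase}
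%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove \cite[Theorem~1.1]{NR}. The definitions of the various equilibrium states are recalled in the Appendix.

\begin{theorem}\label{tphase}
The equilibrium states of $(A_{L,S},\sigma)$ are as follows.
\begin{itemize}
\item[(i)] If $\beta<0$, no KMS$_\beta$-state exists.
\item[(ii)] If $0<\beta\le1$, there is exactly one KMS$_\beta$-state $\varphi_\beta$. It corresponds to the measure $\mu_\beta=\lambda_G\times\nu_\beta$, where $\lambda_G$ is the Haar probability measure on $G$.
\item[(iii)] If $1<\beta<\infty$, the formula
$$
\varphi_{\beta,y}(fu_D)=\frac{\delta_{D,0}}{\zeta_{K,S}(\beta)}\sum_{D'\in\D_S^+}N(D')^{-\beta}f(D'y)
$$
defines a bijection $y\mapsto\varphi_{\beta,y}$ from $Y^0\cong G$ onto the set of extremal KMS$_\beta$-states. These states have type I$_\infty$ and partition function $\zeta_{K,S}(\beta)$.
\item[(iv)] The formula $\varphi_{\infty,y}(fu_D)=\delta_{D,0}f(y)$ defines a bijection from $Y^0$ onto the set of extremal ground states. Every ground state is a KMS$_\infty$-state.
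\end{itemize}
\end{theorem}

\bp
Part (i) is contained in Proposition~\ref{pKMS}.

\smallskip

(ii) The measure $\mu_\beta$ is clearly $\beta$-scaling. Let $\mu$ be any $\beta$-scaling measure. Its projection to $\aks$ is $\nu_\beta$ by Lemma~\ref{lbase}. So for each character $\chi$ of $G$ there is $f_\chi\in L^\infty(\aks,\nu_\beta)$ such that
$$
\int_{G\times Z}\chi(g)\,d\mu(g,x)=\int_Zf_\chi\,d\nu_\beta
$$
for all relatively compact Borel sets $Z\subset\aks$. Replacing $Z$ by $aZ$, with $a\in\aks^*$, we find that $f_\chi(a\,\cdot)=\chi(r_{L/K}(a))^{-1}f_\chi$. The character $\chi$ factors through $\Gal(E/K)$ for a finite subextension~$E$. Then $f_\chi$ is $J_E$-invariant, hence constant by Theorem~\ref{tergodic}. If $\chi\ne1$, the constant is zero, since $r_{E/K}(\aks^*)=\Gal(E/K)$. The characters span a dense subspace of $C(G)$, so $\mu=\lambda_G\times\nu_\beta$.

\smallskip

(iii) Let $\mu$ be $\beta$-scaling. Apply Lemma~\ref{leuler} with $T=S$ and $s=\beta$. Then $w_s$ is the characteristic function of $G\times\oas^*$, and we get
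$$
\int_Yf\,d\mu=\sum_{D\in\D_S^+}N(D)^{-\beta}\int_{Y^0}f(Dy)\,d\mu(y)\ \ \text{for}\ \ f\in C(Y).
$$
Thus $\eta=\zeta_{K,S}(\beta)\mu|_{Y^0}$ is a probability measure and $\mu\circ\Phi=\int\varphi_{\beta,y}\,d\eta(y)$. Conversely, the sets $DY^0$ are pairwise disjoint, lie in $Y$ for effective $D$ and miss $Y$ otherwise. So every probability measure $\eta$ on $Y^0$ arises in this way, from the $\beta$-scaling measure $\zeta_{K,S}(\beta)^{-1}\sum_{D\in\D_S}N(D)^{-\beta}D_*\eta$. We obtain an affine bijection between KMS$_\beta$-states and probability measures on $Y^0$, under which the extremal states correspond to point masses.

For $y\in Y^0$ represent $C_0(X)\rtimes\D_S$ on $\ell^2(\D_S)$, with standard basis $(\xi_D)_D$, by $f\xi_D=f(Dy)\xi_D$ and $u_{D'}\xi_D=\xi_{D'+D}$. Cutting down by $\chr_Y$ gives a representation $\pi_y$ of $A_{L,S}$ on $\ell^2(\D_S^+)$. An operator in its commutant is diagonal, as the points $Dy$ are distinct, and then scalar, as it commutes with the isometries $\pi_y(v_D)$. So $\pi_y$ is irreducible. The dynamics is implemented by the Hamiltonian $H\xi_D=\log N(D)\,\xi_D$, and
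$$
\Tr e^{-\beta H}=\zeta_{K,S}(\beta),\qquad\varphi_{\beta,y}=\zeta_{K,S}(\beta)^{-1}\Tr(\pi_y(\cdot)e^{-\beta H}).
$$
This gives the type and the partition function.

\smallskip

(iv) Let $\varphi$ be a ground state and $\pp\notin S$. The function $\varphi(v_\pp\sigma_z(v_\pp^*))=N(\pp)^{-iz}\varphi(\chr_{\pp Y})$ is bounded on the upper half-plane, which forces $\varphi(\chr_{\pp Y})=0$. So the measure $\eta$ defined by $\varphi|_{C(Y)}$ is concentrated on $Y\setminus\bigcup_\pp\pp Y=Y^0$. If $\pp$ occurs in $D$, then $fu_D$ equals $\chr_{\pp Y}fu_D$ or $fu_D\chr_{\pp Y}$, according to the sign of the coefficient of $\pp$. By the Cauchy-Schwarz inequality $\varphi(fu_D)=0$ for $D\ne0$, that is, $\varphi=\eta\circ\Phi$.

Conversely, let $\eta$ be a probability measure on $Y^0$. The distance from $\eta\circ\Phi$ to the KMS$_\beta$-state $\int\varphi_{\beta,y}\,d\eta(y)$ is at most $2(1-\zeta_{K,S}(\beta)^{-1})$, which tends to zero as $\beta\to+\infty$. Hence $\eta\circ\Phi$ is a KMS$_\infty$-state, and in particular a ground state. The extremal ground states again correspond to point masses.
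\ep

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Type and flow of weights}\label{stype}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need the following general results. All factors have separable predual.

Let a countable abelian group $\Lambda$ act essentially freely, ergodically and non-singularly on a standard measure space $(Z,\mu)$. Then $L^\infty(Z,\mu)\rtimes\Lambda$ is an injective factor. By~\cite{CT}, its flow of weights is given by translation of the first coordinate on $L^\infty(\R\times Z)^\Lambda$, where
$$
\gamma(\tau,z)=\Big(\tau-\log\frac{d\gamma\mu}{d\mu}(\gamma z),\gamma z\Big)\ \ \text{for}\ \ \gamma\in\Lambda.
$$
The factor has type III$_\lambda$, $0<\lambda<1$, if the flow is transitive with minimal period $-\log\lambda$. It has type III$_0$ if all orbits of the flow have measure zero.

An injective factor of type III$_\lambda$, $0<\lambda<1$, is the Powers factor~\cite{Co}, hence is ITPFI. An injective factor of type III$_0$ is ITPFI if its flow of weights is approximately transitive~\cite{Co,CW}. For a flow $F$ preserving a probability measure this means that, given nonnegative $f_1,\dots,f_m\in L^1$ and $\eps>0$, there is a nonnegative $f\in L^1$ such that each $f_i$ is within $L^1$-distance $\eps$ of the convex cone generated by the functions $f\circ F_t$, $t\in\R$.

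\smallskip

The next theorem covers \cite[Theorems~2.1 and~2.6]{NR}.

\begin{theorem}\label{ttype}
Let $0<\beta\le1$ and $n=[\F_L:\F_q]\in\N\cup\{+\infty\}$. Then $\pi_{\varphi_\beta}(A_{L,S})''$ is an ITPFI factor, in particular an injective one, of type III$_{q^{-\beta n}}$, where $q^{-\infty}=0$. Its flow of weights is the flow
$$
F_t(\tau,g)=\Big(\tau+\frac{t}{\beta\log q},\,g\Big)
$$
on the compact group $\Omega=(\R\times\Gal(\F_L/\F_q))/\{(k,\Fr^k)\mid k\in\Z\}$ with its Haar measure.
\end{theorem}

\bp
Put $M=L^\infty(X,\mu_\beta)\rtimes\D_S$. The image of $A_{L,S}$ is weakly dense in $\chr_YM\chr_Y$, and $\varphi_\beta$ extends to a faithful normal state on this corner. Hence $\pi_{\varphi_\beta}(A_{L,S})''\cong\chr_YM\chr_Y$. A type III factor is isomorphic to each of its nonzero corners, so it is enough to prove the theorem for $M$.

We first compute $L^\infty(\R\times X)^{\D_S}$. We have $dD\mu_\beta/d\mu_\beta=q^{\beta\deg D}$. After dividing the first coordinate by $\beta\log q$, we are therefore looking for the functions $f\in L^\infty(\R\times G\times\aks)$ invariant under the action
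$$
a(\tau,g,x)=(\tau-\deg a,\ g\,r_{L/K}(a)^{-1},\ ax)
$$
of $\aks^*$. Given such an $f$, a function $\psi\in L^1(\R)$ and a character $\chi$ of $G$, consider
$$
x\mapsto\int_{\R\times G}f(\tau,g,x)\psi(\tau)\chi(g)\,d\tau\,d\lambda_G(g).
$$
If $\chi$ factors through $\Gal(E/K)$, with $E/K$ finite, then this function is $J_E$-invariant. So it is constant by Theorem~\ref{tergodic}. Countably many of the functions $\psi\otimes\chi$ span a dense subspace of $L^1(\R\times G)$, hence $f$ does not depend on $x$. By~\eqref{edense} and weak$^*$ continuity of translations, a function in $L^\infty(\R\times G)$ is $\aks^*$-invariant exactly when it is $\Gamma_L$-invariant. Finally, $\Gamma_L$ is the kernel of the surjection $\R\times G\to\Omega$ defined by restriction to $\F_L$. Thus
$$
L^\infty(\R\times X)^{\D_S}=L^\infty(\Omega),
$$
and translation by $t$ in the original first coordinate becomes $F_t$.

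The powers of $\Fr$ are dense in $\Gal(\F_L/\F_q)$, so the image of $\R$ is dense in $\Omega$ and $F$ is ergodic. Since $L^\infty(X)^{\D_S}$ consists of the $F$-invariant elements of $L^\infty(\Omega)$, the action of $\D_S$ on $X$ is ergodic. It is essentially free, because almost every adele has no zero coordinates. Therefore $M$ is an injective factor with flow of weights $F$.

If $n$ is finite, then $\R\to\Omega$ is onto with kernel $n\Z$. The flow is transitive with minimal period $\beta n\log q$, so $M$ is the Powers factor of type III$_{q^{-\beta n}}$.

If $n=+\infty$, then $\Gal(\F_L/\F_q)$ is uncountable, so the image of $\R$ has infinite index in $\Omega$. Its cosets, which are the orbits of $F$, have measure zero, and $M$ is of type III$_0$. Given nonnegative $f_1,\dots,f_m\in L^1(\Omega)$ and $\eps>0$, choose $f\ge0$ from an approximate unit of $L^1(\Omega)$ so that $\|f_i*f-f_i\|_1<\eps$ for all $i$. Each $f_i*f$ belongs to the closed convex cone generated by the translates of $f$, and by density the translates $f\circ F_t$ generate the same closed cone. So $F$ is approximately transitive and $M$ is ITPFI.
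\ep

\begin{remark}
For $\F_L=\bar\F_q$ we get $\Omega=(\R\times\hat\Z)/\Z$, as in \cite[Theorem~2.6]{NR}. That theorem is worded for every infinite $\F_L$, but it tacitly assumes $\F_L=\bar\F_q$. In general $\hat\Z$ has to be replaced by its quotient $\Gal(\F_L/\F_q)$. For example, if $\F_L=\bigcup_j\F_{q^{2^j}}$, then the group of eigenfrequencies of $F$ is $\frac{2\pi}{\beta\log q}\Z[\frac12]$, whereas for $\F_L=\bar\F_q$ it is $\frac{2\pi}{\beta\log q}\Q$.
\end{remark}

\bigskip

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{KMS-states and measures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A $\sigma$-invariant state $\varphi$ is a KMS$_\beta$-state if $\varphi(ab)=\varphi(b\sigma_{i\beta}(a))$ for all analytic $a$ and $b$. It suffices to verify this on a dense $\sigma$-invariant $*$-subalgebra of analytic elements. For a ground state one requires instead that $z\mapsto\varphi(a\sigma_z(b))$ be bounded on the upper half-plane. The weak$^*$ limit points of KMS$_\beta$-states as $\beta\to+\infty$ are the KMS$_\infty$-states, and they are always ground states. See \cite[Section~5.3]{BR}.

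The following correspondence is well known, compare \cite[Proposition~1.1]{LLN}.

\begin{proposition}\label{pKMS}
The system $(A_{L,S},\sigma)$ has no KMS$_\beta$-states for $\beta<0$. For $\beta>0$ the map $\mu\mapsto\mu\circ\Phi$ is an affine bijection from the $\beta$-scaling measures onto the KMS$_\beta$-states.
\end{proposition}

\bp
Let $\varphi$ be a KMS$_\beta$-state and $\mu$ the probability measure on $Y$ defined by $\varphi|_{C(Y)}$. For $D\in\D_S^+$ and $f\in C(Y)$ the KMS condition gives $\varphi(v_Dfv_D^*)=N(D)^{-\beta}\varphi(f)$. Equivalently, $\mu(DZ)=N(D)^{-\beta}\mu(Z)$ for Borel $Z\subset Y$. Taking $Z=Y$ rules out $\beta<0$.

Let $\beta>0$. The space $X$ is the directed union of the sets $D^{-1}Y$, $D\in\D_S^+$. The measures $Z\mapsto N(D)^\beta\mu(DZ)$ on these sets are compatible, and they define the unique $\beta$-scaling extension of~$\mu$ to $X$. To see that $\varphi=\mu\circ\Phi$, take $b=fu_D$ with $D\ne0$ and a prime $\pp$ occurring in $D$. For $k\ge0$ let $e_k\in C(Y)$ be the characteristic function of the set where the $\pp$-coordinate has order $k$. The numbers $\varphi(e_k)=(1-N(\pp)^{-\beta})N(\pp)^{-k\beta}$ add up to $1$, and $e_kbe_k=0$. The Cauchy-Schwarz inequality and the KMS condition now give
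$$
\varphi(b)=\sum_k\varphi(be_k)=\sum_k\varphi(e_kbe_k)=0.
$$

Conversely, let $\mu$ be $\beta$-scaling and $\varphi=\mu\circ\Phi$, which is a $\sigma$-invariant state. For $a=fu_D$ and $b=f'u_{D'}$ both sides of the KMS condition vanish unless $D'=-D$. In that case
$$
\varphi(ab)=\int f(x)f'(D^{-1}x)\,d\mu(x)=N(D)^{-\beta}\int f(Dx)f'(x)\,d\mu(x)=\varphi(b\sigma_{i\beta}(a)),
$$
as required.
\ep

\bigskip

\begin{thebibliography}{99}

\bibitem{ALN} Z. Afsar, N. S. Larsen and S. Neshveyev, \emph{KMS states on Nica-Toeplitz C$^*$-algebras}, Comm. Math. Phys. \textbf{378} (2020); arXiv:1807.05822.

\bibitem{ABL} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang and T. Tao, \emph{Primitive sets and von Mangoldt chains: Erd\H{o}s Problem \#1196 and beyond}, preprint (2026), arXiv:2605.00301.

\bibitem{AT} E. Artin and J. Tate, \emph{Class field theory}, W. A. Benjamin, New York, 1968.

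\bibitem{Bl} B. Blackadar, \emph{The regular representation of restricted direct product groups}, J. Funct. Anal. \textbf{25} (1977), 267--274.

\bibitem{BC} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. (N.S.) \textbf{1} (1995), 411--457.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second edition, Springer, Berlin, 1997.

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{CT} A. Connes and M. Takesaki, \emph{The flow of weights on factors of type III}, T\^ohoku Math. J. (2) \textbf{29} (1977), 473--575.

\bibitem{CW} A. Connes and E. J. Woods, \emph{Approximately transitive flows and ITPFI factors}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 203--236.

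\bibitem{CW2} A. Connes and E. J. Woods, \emph{Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math. \textbf{137} (1989), 225--243.

\bibitem{CM} C. Consani and M. Marcolli, \emph{Quantum statistical mechanics over function fields}, J. Number Theory \textbf{123} (2007), 487--528.

\bibitem{Ja} B. Jacob, \emph{Bost-Connes type systems for function fields}, J. Noncommut. Geom. \textbf{1} (2007), 141--211.

\bibitem{La} M. Laca, \emph{Semigroups of $*$-endomorphisms, Dirichlet series, and phase transitions}, J. Funct. Anal. \textbf{152} (1998), 330--378.

\bibitem{LLN} M. Laca, N. S. Larsen and S. Neshveyev, \emph{On Bost-Connes type systems for number fields}, J. Number Theory \textbf{129} (2009), 325--338; arXiv:0710.3452.

\bibitem{LN} J. C. Lagarias and S. Neshveyev, \emph{Ergodicity of the action of $K^*$ on $\A_K$}, Int. Math. Res. Not. (2014); arXiv:1211.3256.

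\bibitem{N1} S. Neshveyev, \emph{Ergodicity of the action of the positive rationals on the group of finite adeles and the Bost-Connes phase transition theorem}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2999--3003; arXiv:math/0002141.

\bibitem{N2} S. Neshveyev, \emph{Von Neumann algebras arising from Bost-Connes type systems}, Int. Math. Res. Not. (2011); arXiv:0907.1456.

\bibitem{NR} S. Neshveyev and S. Rustad, \emph{Bost-Connes systems associated with function fields}, J. Noncommut. Geom. \textbf{8} (2014), 275--301. Statements are cited from the arXiv version, arXiv:1112.5826.

\bibitem{Ro} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, New York, 2002.

\end{thebibliography}

\end{document}
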